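\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\dist}{dist}

\title[Equality of Lyapunov and stability exponents]{The sharp moment condition for equality of Lyapunov and stability exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the eigenvalues of products of i.i.d.\ random matrices with $\E\log^+\|M_1\|<\infty$, without assuming isotropy or irreducibility. Their growth rates always converge in probability to the Lyapunov exponents, even for singular matrices, and we give a necessary and sufficient condition for the convergence to be almost sure. For invertible matrices it is almost sure whenever $\E\log^+\log^+\|M_1^{-1}\|<\infty$. In particular a finite first moment suffices, which answers a question of Aoun and Sert. The double logarithm is optimal: under any moment condition of smaller order on the inverse, the first stability exponent can fail to exist, already for $2\times2$ matrices of norm one.
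\end{abstract}

\maketitle

\section{Definitions and introduction}

Let $M_1,M_2,\ldots$ be i.i.d.\ real or complex $d\times d$ matrices, possibly singular, and put $\cP_n=M_1\cdots M_n$. Write $\sigma_{n,1}\ge\dots\ge\sigma_{n,d}$ for the singular values of $\cP_n$, and $\lambda_{n,1},\dots,\lambda_{n,d}$ for its eigenvalues, listed by decreasing modulus. The operator norm is $\|\cdot\|$ and the spectral radius is $\rho$. Throughout the paper we assume
\begin{equation}\label{moment}
\E\log^+\|M_1\|<\infty .
\end{equation}

\begin{fact}[\cite{FK,Ki}]\label{FK}
There are constants $\gamma_1\ge\dots\ge\gamma_d$ in $[-\infty,\infty)$, the \emph{Lyapunov exponents}, such that $\frac1n\log\sigma_{n,i}\to\gamma_i$ almost surely. Moreover $\frac1n\E\log\|\wedge^k\cP_n\|\to\gamma_1+\dots+\gamma_k$ for each $k$.
\end{fact}

\begin{definition}
The limits of $\frac1n\log|\lambda_{n,i}|$, when they exist, are the \emph{stability exponents}. We say that the \emph{strong law} holds if $\frac1n\log|\lambda_{n,i}|\to\gamma_i$ almost surely for every $i$. We say that the \emph{weak law} holds if this convergence takes place in probability.
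\end{definition}

Equality of the two kinds of exponents was conjectured in \cite{GSO}. After the work \cite{ABK} on Ginibre matrices and on $2\times2$ isotropic matrices, Reddy \cite{R1} proved the strong law for invertible isotropic matrices of any order, assuming only \eqref{moment}. For laws without such symmetry, the strong law for the spectral radius was obtained under strong irreducibility and an exponential moment by Guivarc'h \cite{Gu} and Benoist and Quint \cite{BQbook}; see also \cite{R2}. For general ergodic sequences one has $\limsup\frac1n\log\rho(\cP_n)=\gamma_1$ almost surely, but the limit need not exist \cite{AB,Mo}.

The two closest results concern invertible matrices and moments of the variable $\log\max(\|M_1\|,\|M_1^{-1}\|)$. Without any irreducibility assumption, Aoun and Sert \cite{AS} proved the strong law under a second moment and the weak law under a first moment. They left open whether a first moment gives the strong law. P\'eneau \cite{Pe} proved that it does, for the spectral radius, when the law is strongly irreducible and proximal.

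Our main result, Theorem \ref{main}, answers the question of Aoun and Sert in general, under a much weaker hypothesis on the inverse. For invertible matrices satisfying \eqref{moment}, the strong law holds as soon as
\begin{equation}\label{loglog}
\E\log^+\log^+\|M_1^{-1}\|<\infty .
\end{equation}
The theorem also applies to singular matrices. In view of \cite{R1} one might hope that \eqref{moment} alone is enough. This is true for the weak law (Theorem \ref{weak}) and false for the strong law. In fact the double logarithm in \eqref{loglog} cannot be replaced by any function of smaller order (Theorem \ref{sharp}). Theorem \ref{criterion} characterizes the distributions for which the strong law holds, and it contains the isotropic case.

Section \ref{gap} approximates exterior powers of $\cP_n$ by matrices of rank one. Section \ref{relation} deduces the weak law and the criterion. The main theorem is proved in Section \ref{strong} and its optimality in Section \ref{example}. Section \ref{fluct} gives consequences for fluctuations and for real eigenvalues.

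\section{Products with a gap between Lyapunov exponents}\label{gap}

Dividing each $M_i$ by $\max(1,\|M_i\|)$ multiplies $\cP_n$ by a scalar $e^{-tn+o(n)}$, where $t=\E\log^+\|M_1\|$. This affects none of our statements, so from now on $\|M_i\|\le1$. We extend the sequence to an i.i.d.\ sequence indexed by $\mathbb Z$, and put
\[
\cF_n=\sigma(M_i:i\le n),\qquad \cG=\sigma(M_i:i\ge1).
\]

\begin{definition}
Set $\gamma_{d+1}=-\infty$. An index $k\in\{1,\dots,d\}$ is a \emph{gap} if $\gamma_k>\gamma_{k+1}$.
\end{definition}

In this section $(A_n)_{n\in\mathbb Z}$ is any i.i.d.\ sequence of operators of norm at most one, on a finite dimensional inner product space $V$, whose first two Lyapunov exponents satisfy $\alpha>\beta\ge-\infty$. If $\dim V=1$ we take $\beta=-\infty$. The basic example is $A_n=\wedge^kM_n$ for a gap $k$, where $\alpha=\gamma_1+\dots+\gamma_k$. We write $A_{m,n}=A_{m+1}\cdots A_n$.

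Linear forms on $V$ are called rows. For an operator $g\ne0$, choose measurably a top left singular vector $u(g)$ and a top right singular row $v(g)$, of norm one. Then $g-\|g\|u(g)v(g)$ has norm $\sigma_2(g)$, the second singular value. For unit vectors or unit rows put $\dist(x,y)=\min_{|\omega|=1}\|x-\omega y\|$, and extend this to nonzero ones by normalizing. For a vector $x$ and a row $\zeta$ of norm at most one,
\begin{equation}\label{align}
\dist(gx,u(g))\le\frac{2\sigma_2(g)}{\|gx\|},\qquad
\dist(\zeta g,v(g))\le\frac{2\sigma_2(g)}{\|\zeta g\|}.
\end{equation}

Parts (a), (b) and (d) of the next lemma belong to the multiplicative ergodic theorem; see \cite{Ru}, and \cite{FLQ} for singular matrices. We include the short proof. Constants implied by $O(\cdot)$ may be random.

\begin{lemma}\label{rankone}
There are a constant $c>0$, unit vectors $\xi_m=\xi(A_{m+1},A_{m+2},\dots)$ and unit rows $\eta_m=\eta(A_m,A_{m-1},\dots)$ such that the following hold almost surely.
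\begin{enumerate}
\item[(a)] Both $\dist(u(A_{0,n}),\xi_0)$ and $\dist(v(A_{-n,0}),\eta_0)$ are $O(e^{-cn})$.
\item[(b)] $A_m\xi_m$ is a nonzero multiple of $\xi_{m-1}$, $\eta_{m-1}A_m$ is a nonzero multiple of $\eta_m$, and $\eta_m\xi_m\ne0$.
\item[(c)] $A_{0,n}/\|A_{0,n}\|=\omega_n\xi_0\eta_n+O(e^{-cn})$ with $|\omega_n|=1$, and
\begin{equation}\label{key}
\frac{\rho(A_{0,n})}{\|A_{0,n}\|}=|\eta_n\xi_0|+O(e^{-cn}).
\end{equation}
\item[(d)] The variables $S_n=-\log\|\eta_0A_{0,n}\|$ are nonnegative, nondecreasing and integrable, and $S_n/n\to-\alpha$.
\item[(e)] $\max_{2m\le n\le4m}\dist(\eta_n,v(A_{m,n}))=O(e^{-cm})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $c>0$ with $\beta<\alpha-2c$, and let $\varepsilon_n=e^{-2cn}$. By Fact \ref{FK}, both $\sigma_2(A_{0,n})/\|A_{0,n}\|$ and $\sigma_2(A_{0,n})/\|A_{0,n+1}\|$ are $O(\varepsilon_n)$. By \eqref{align}, $\dist(u(A_{0,n+1}),u(A_{0,n}))$ is at most twice the second ratio. So $u(A_{0,n})$ converges for $\dist$ to some $\xi_0$, with error $O(\varepsilon_n)$. The same argument for the adjoints $A_{-n,0}^*$ gives $\eta_0$. This proves (a), and also
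\begin{equation}\label{approx}
A_{0,n}=\xi_0\xi_0^*A_{0,n}+O(\varepsilon_n)\|A_{0,n}\|,\quad
A_{-n,0}=A_{-n,0}\eta_0^*\eta_0+O(\varepsilon_n)\|A_{-n,0}\|.
\end{equation}

Apply the first formula to $A_{0,n}$ and to $A_{1,n}$, noting that $\|A_{1,n}\|=e^{o(n)}\|A_{0,n}\|$. Then $A_{0,n}/\|A_{0,n}\|$ is within $o(1)$ of an operator with image in the span of $\xi_0$, and also of one with image in the span of $A_1\xi_1$. These two spans therefore coincide. Rows are treated in the same way. Next, \eqref{approx} gives
\[
\frac{\|A_{-n,n}\|}{\|A_{-n,0}\|\,\|A_{0,n}\|}\le|\eta_0\xi_0|+O(\varepsilon_n).
\]
The $n$-th root of the left side tends to one in probability, so $\eta_0\xi_0\neq0$ almost surely. Stationarity gives (b).

Let $\Pi=\xi_0\eta_0/(\eta_0\xi_0)$. Since $(I-\Pi)\xi_0=0$, \eqref{approx} gives $A_{0,n}=\Pi A_{0,n}+O(\varepsilon_n)\|A_{0,n}\|$. By (b), $\Pi A_{0,n}$ is a multiple of $\xi_0\eta_n$. This is the first claim of (c). Every eigenvalue of an operator $g$ other than the first has modulus at most $\|\wedge^2g\|^{1/2}=(\|g\|\sigma_2(g))^{1/2}$. Taking traces therefore gives \eqref{key}.

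By (c), $\|\eta_0A_{0,n}\|/\|A_{0,n}\|\to|\eta_0\xi_0|>0$, so $S_n/n\to-\alpha$. By (b), $S_n$ is the sum of the nonnegative stationary ergodic variables $-\log\|\eta_{i-1}A_i\|$, $1\le i\le n$. Birkhoff's theorem shows that their mean is $-\alpha<\infty$, which proves (d).

Finally, choose $p$ with $\E\log\|\wedge^2A_{0,p}\|<(2\alpha-2c)p$. Truncate the variables $\log\|\wedge^2A_{ip,(i+1)p}\|$ from below, keeping this inequality for the mean. As all norms are at most one, $\log\|\wedge^2A_{m,n}\|$ is at most the sum of the truncated variables over the blocks contained in $(m,n]$. The strong law of large numbers gives
\[
\log\|\wedge^2A_{m,n}\|\le(2\alpha-2c)(n-m)+o(m),
\]
uniformly for $2m\le n\le4m$. In the same range, $\log\|\eta_mA_{m,n}\|=S_m-S_n=\alpha(n-m)+o(m)$. By \eqref{align}, $\dist(\eta_n,v(A_{m,n}))\le2\|\wedge^2A_{m,n}\|/\|\eta_mA_{m,n}\|^2$, and (e) follows.
\end{proof}

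Let $W\subseteq V$ be the linear span of the support of the law of $\xi_0$. For invertible matrices this deterministic subspace was studied in \cite{AG}. Restricting to $W$ takes the place of an irreducibility assumption.

\begin{lemma}\label{restrict}
Almost surely $A_nW\subseteq W$. The restrictions $A_n|_W$ have first exponent $\alpha$ and second exponent at most $\beta$. Lemma \ref{rankone} applies to them with the vectors $\xi_m$ and the rows $\eta_m|_W/\|\eta_m|_W\|$. The almost sure convergence $\frac1n\log\rho(A_{0,n})\to\alpha$ holds on $V$ if and only if it holds on $W$. Finally, there are $a,\theta\in(0,1)$ such that
\begin{equation}\label{nondeg}
\PP(|\zeta\xi_0|>3a)\ge4\theta\quad\text{for every unit row $\zeta$ on $W$.}
\end{equation}
\end{lemma}

\begin{proof}
Invariance holds because $A_1$ and $\xi_1$ are independent and $A_1\xi_1\in W$ almost surely. Since $\eta_0\xi_0\ne0$, we have $\eta_0|_W\ne0$. Restricting the second formula of \eqref{approx} to $W$ now identifies the first exponent and the rows of the restricted sequence. Restriction does not increase $\sigma_2$, and the first formula of \eqref{approx} identifies the vectors. That formula also shows that the operator induced by $A_{0,n}$ on $V/W$ has norm $O(\varepsilon_n)\|A_{0,n}\|$, which gives the claim about $\rho$. By compactness, $\E|\zeta\xi_0|$ has a positive minimum over unit rows on $W$. As $|\zeta\xi_0|\le1$, this implies \eqref{nondeg}.
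\end{proof}

\section{Asymptotic relation between eigenvalues and singular values}\label{relation}

For a gap $k$, we use the notation of Section \ref{gap} with $A_n=\wedge^kM_n$, and put
\[
R_{n,k}=\frac{|\lambda_{n,1}\cdots\lambda_{n,k}|}{\sigma_{n,1}\cdots\sigma_{n,k}}=\frac{\rho(A_{0,n})}{\|A_{0,n}\|}.
\]

\begin{remark}\label{gapsuffice}
The strong law holds if and only if $\frac1n\log R_{n,k}\to0$ almost surely for every gap $k$. Necessity is clear. For sufficiency, let $k$ be zero or a gap, with $k<d$. The inequality $\rho(\wedge^{k+1}\cP_n)\le\|\wedge^{k+1}\cP_n\|$ gives $\limsup\frac1n\log|\lambda_{n,i}|\le\gamma_{k+1}$ for all $i>k$. If there is no gap after $k$, then $\gamma_{k+1}=-\infty$ and these indices are settled. If $k'$ is the next gap, then $\sum_{k<i\le k'}\frac1n\log|\lambda_{n,i}|\to(k'-k)\gamma_{k+1}$, so each term tends to $\gamma_{k+1}=\gamma_i$. Passing to almost surely convergent subsequences gives the same reduction for the weak law.
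\end{remark}

\begin{theorem}\label{weak}
Under \eqref{moment} alone, the weak law holds. Moreover the ratios $R_{n,k}$, as $k$ runs over the gaps, converge jointly in distribution to the corresponding variables $|\eta_0\xi_0|$, which are almost surely positive.
\end{theorem}

\begin{proof}
Let $m=\lfloor n/2\rfloor$. By \eqref{key}, Lemma \ref{rankone}(a) and stationarity, the difference $R_{n,k}-|v(A_{n-m,n})u(A_{0,m})|$ tends to zero in probability. Jointly over all gaps, the second term has the law of $|v(A_{-m,0})u(A_{0,m})|$, which converges almost surely to $|\eta_0\xi_0|>0$. Now apply Remark \ref{gapsuffice}.
\end{proof}

For a gap $k$ and a unit vector $x\in W$, define
\[
U_k(x)=\E\log\frac{\|\eta_0|_W\|}{|\eta_0x|}\in[0,\infty].
\]
This kind of logarithmic potential was used by Benoist and Quint \cite{BQ} to prove the central limit theorem. When $W=V$, the variable $U_k(\xi_0)$ is the conditional expectation, given $\cG$, of minus the logarithm of the sine of the angle between the Oseledets spaces. Unconditional integrability of such logarithms is studied in \cite{BL}.

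\begin{theorem}\label{criterion}
Under \eqref{moment}, the strong law holds if and only if $U_k(\xi_0)<\infty$ almost surely for every gap $k$.
\end{theorem}

\begin{proof}
Fix a gap $k$. By Lemma \ref{restrict} we may work on $W$, so that the $\eta_n$ are unit rows on $W$ and $U_k(x)=-\E\log|\eta_0x|$. If two sequences in $[0,1]$ differ by an exponentially small amount and one of them is $e^{o(n)}$, then so is the other. By \eqref{key}, therefore, $\frac1n\log R_{n,k}\to0$ almost surely if and only if
\begin{equation}\label{seam}
\tfrac1n\log|\eta_n\xi_0|\to0\quad\text{almost surely.}
\end{equation}
Call a deterministic unit vector $x\in W$ \emph{regular} if $\frac1n\log|\eta_nx|\to0$ almost surely. Lemma \ref{decouple} below says that \eqref{seam} holds if and only if $\xi_0$ is almost surely regular. By Remark \ref{gapsuffice}, it remains to show that $x$ is regular if and only if $U_k(x)<\infty$.

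If $U_k(x)<\infty$, the variables $-\log|\eta_nx|$ are identically distributed and integrable. So $x$ is regular by the Borel--Cantelli lemma.

Conversely, let $x$ be regular. By Lemma \ref{rankone}(c), uniformly over unit rows $\zeta$,
\[
|\zeta A_{0,j}x|/\|A_{0,j}\|\ge|\zeta\xi_0|\,|\eta_jx|-O(e^{-cj}).
\]
If $|\zeta\xi_0|>3a$, the right side exceeds $e^{-j}$ from a random index on, and this index does not depend on $\zeta$. By \eqref{nondeg} there is a deterministic $j_0\ge1$ such that, for every unit row $\zeta$,
\begin{equation}\label{escape}
\PP\bigl(|\zeta A_{0,j}x|\ge e^{-j}\|A_{0,j}\|\text{ for all }j\ge j_0\bigr)\ge\theta .
\end{equation}
For $n\ge0$ let $E_n=\{|\eta_nx|<e^{-n}\}\in\cF_n$. Let $E_n'$ be the event that $E_n$ occurs and no $E_{n+j}$ with $j\ge j_0$ occurs. Since $|\eta_{n+j}x|\ge|\eta_nA_{n,n+j}x|/\|A_{n,n+j}\|$, conditioning on $\cF_n$ and using \eqref{escape} gives $\PP(E_n')\ge\theta\,\PP(E_n)$. At most $j_0$ of the events $E_n'$ can occur together. Hence
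\[
U_k(x)\le\sum_{n\ge0}\PP(-\log|\eta_0x|>n)=\sum_{n\ge0}\PP(E_n)\le j_0/\theta.\qedhere
\]
\end{proof}

\begin{remark}
The equality of exponents in \cite{R1} is a special case, and invertibility is not needed for it. Suppose that the law of $M_1$ is invariant under right multiplication by unitary matrices, or by orthogonal ones in the real case. The elements $\xi_0$ and $\eta_0$ of the exterior powers are limits of decomposable elements, so they are decomposable. The law of the line of $\eta_0$ is invariant. For a decomposable unit vector $x$, the variable $|\eta_0x|$ is therefore distributed as the modulus of a $k\times k$ minor of a Haar matrix. Its logarithm is integrable, as computed in \cite[Section 3]{R1}. So $U_k(\xi_0)<\infty$.
\end{remark}

The remaining lemma removes the dependence between $\eta_n$ and $\xi_0$. As in \cite{R2,AS}, we cut the product into two independent pieces. The cutting errors are known to be small only almost surely, so we use the Borel--Cantelli lemma in both directions.

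\begin{lemma}\label{decouple}
Condition \eqref{seam} holds if and only if the law of $\xi_0$ is concentrated on regular vectors.
\end{lemma}

\begin{proof}
Write $m=2^j$. For a unit vector $x$ and $\epsilon>0$, put
\[
\Delta_j(x)=\min_{2m\le n\le4m}|v(A_{m,n})x|,\qquad q_j(x,\epsilon)=\PP(\Delta_j(x)<e^{-\epsilon m}).
\]
The function $\Delta_j$ is $1$-Lipschitz for $\dist$ and depends only on $A_{m+1},\dots,A_{4m}$. By Lemma \ref{rankone}(e), almost surely and for all $x$ simultaneously,
\begin{equation}\label{dyadic}
\tfrac1n\log|\eta_nx|\to0\iff2^{-j}\log\Delta_j(x)\to0 .
\end{equation}
For fixed $x$, the $\Delta_j(x)$ with $j$ of a given parity are independent. By the two Borel--Cantelli lemmas, $x$ is regular if and only if $\sum_jq_j(x,\epsilon)<\infty$ for all rational $\epsilon\in(0,c)$.

Now let $x_j=u(A_{0,m})$, so that $\dist(x_j,\xi_0)=O(e^{-cm})$. By \eqref{dyadic}, condition \eqref{seam} is equivalent to $2^{-j}\log\Delta_j(x_j)\to0$ almost surely. The event $\{\Delta_j(x_j)<e^{-\epsilon m}\}$ lies in $\cF_{4m}$, and its conditional probability given $\cF_m$ is $q_j(x_j,\epsilon)$. Apply L\'evy's conditional Borel--Cantelli lemma separately to even and odd $j$. Up to a null set, finitely many of these events occur if and only if $\sum_jq_j(x_j,\epsilon)<\infty$. Finally, for $\epsilon<c$ and all large $j$, the Lipschitz property gives
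\[
q_j(x_j,\epsilon)\le q_j(\xi_0,\epsilon/2),\qquad q_j(\xi_0,\epsilon)\le q_j(x_j,\epsilon/2).
\]
So, almost surely, $\sum_jq_j(x_j,\epsilon)$ is finite for all rational $\epsilon\in(0,c)$ exactly when $\xi_0$ is regular.
\end{proof}

\section{Almost sure equality of Lyapunov and stability exponents}\label{strong}

Let $s_n$ be the smallest nonzero singular value of $\cP_n$, with $s_n=1$ if $\cP_n=0$. The main theorem says that the strong law can fail only if $s_n$ is doubly exponentially small along a subsequence.

\begin{theorem}\label{main}
Let $M_1,M_2,\ldots$ be i.i.d.\ real or complex matrices of order $d$ with $\E\log^+\|M_1\|<\infty$. Suppose that
\begin{equation}\label{H}
\tfrac1n\log^+\log^+(1/s_n)\to0\quad\text{almost surely.}
\end{equation}
Then $\frac1n\log|\lambda_{n,i}|\to\gamma_i$ almost surely for every $i$. In particular, this holds if $M_1$ is invertible and $\E\log^+\log^+\|M_1^{-1}\|<\infty$.
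\end{theorem}

We show that the cancellation between $\eta_0$ and $\xi_0$ takes place within an initial stretch of the sequence whose length has an exponential tail. For strongly irreducible proximal laws, a localization of this kind was obtained by P\'eneau \cite{Pe} using the pivoting method of Gou\"ezel \cite{Go}. By Theorem \ref{criterion} we need the tail bound only conditionally on $\cG$, and this has a short direct proof.

\begin{proof}
If $M_1$ is invertible and \eqref{loglog} holds, the Borel--Cantelli lemma gives $\max_{i\le n}\log^+\|M_i^{-1}\|\le e^{o(n)}$. Since $\log^+(1/s_n)\le\sum_{i\le n}\log^+\|M_i^{-1}\|$, we get \eqref{H}.

Now assume \eqref{H} and fix a gap $k$. As before we work on $W$, so that $\eta_n$ and $S_n$ refer to the restricted sequence. Put $Y=-\log|\eta_0\xi_0|$. Since $\eta_0$ is independent of $\cG$, we have $U_k(\xi_0)=\E(Y\mid\cG)$. By Theorem \ref{criterion} it suffices to show that this is almost surely finite.

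Evaluating $|\eta_0A_{0,n}\xi_n|$ in two ways gives $|\eta_0\xi_0|\,\|A_{0,n}\xi_n\|=e^{-S_n}|\eta_n\xi_n|$. Hence
\begin{equation}\label{transport}
Y\le S_n-\log|\eta_n\xi_n|\qquad(n\ge0).
\end{equation}
We look for an early time at which $|\eta_n\xi_n|>a$, where $a,\theta$ are as in \eqref{nondeg}. Choose $p$ with $\PP(\dist(u(A_{0,p}),\xi_0)>a)\le\theta$. For $i\ge0$ let $u_i=u(A_{ip,(i+1)p})$ and
\[
I_i=\mathbf 1\{|\eta_{ip}u_i|>2a\},\qquad J_i=\mathbf 1\{\dist(u_i,\xi_{ip})>a\}.
\]
If $I_i=1$ and $J_i=0$, then $|\eta_{ip}\xi_{ip}|>a$.

The variable $I_i$ is $\cF_{(i+1)p}$-measurable, and \eqref{nondeg} gives $\E(I_i\mid\cF_{ip})\ge3\theta$. By Azuma's inequality, the event $B_m=\{\sum_{i<m}I_i\le2\theta m\}$ has probability at most $e^{-\theta^2m/2}$. Markov's inequality and the Borel--Cantelli lemma then give, almost surely for all large $m$,
\begin{equation}\label{cond}
\PP(B_m\mid\cG)\le e^{-\theta^2m/4}.
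\end{equation}
The $J_i$ are $\cG$-measurable, stationary and ergodic, with mean at most $\theta$. So, almost surely for all large $m$,
\begin{equation}\label{birk}
\sum_{i<m}J_i\le2\theta m .
\end{equation}
Lemma \ref{loss} below provides a finite $\cG$-measurable $N$ such that $S_n\le S_N+k\log(1/s_{2n})$ for $n\ge N$.

Choose a finite $\cG$-measurable $m_0\ge N$ such that \eqref{cond} and \eqref{birk} hold for all $m\ge m_0$. Let $\tau$ be the first $m\ge m_0$ for which $B_m$ fails. It is almost surely finite. Since $\sum_{i<\tau}I_i>\sum_{i<\tau}J_i$, some $i<\tau$ has $I_i=1$ and $J_i=0$. By \eqref{transport} and the monotonicity of $S_n$,
\[
Y\le\log(1/a)+S_{p\tau}\le\log(1/a)+S_N+k\log(1/s_{2p\tau}).
\]
Each $S_n$ is integrable and $N$ is $\cG$-measurable, so $\E(S_N\mid\cG)<\infty$ almost surely. The $s_n$ are $\cG$-measurable, and $\tau=m>m_0$ implies $B_{m-1}$. Therefore
\[
\E\bigl(\log(1/s_{2p\tau})\mid\cG\bigr)\le\log(1/s_{2pm_0})+\sum_{m>m_0}e^{-\theta^2(m-1)/4}\log(1/s_{2pm}).
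\]
By \eqref{H}, $\log(1/s_{2pm})\le e^{o(m)}$. So the series converges almost surely.
\end{proof}

For invertible matrices the bound on $S_n$ used above is immediate, since $S_n\le k\log(1/s_n)\le k\log(1/s_{2n})$. In general we let $r$ be the least rank that some $\cP_n$ takes with positive probability.

\begin{lemma}\label{loss}
For every gap $k$ there is an almost surely finite $\cG$-measurable integer $N\ge1$ such that the restricted sequence satisfies $S_n\le S_N+k\log(1/s_{2n})$ for all $n\ge N$.
\end{lemma}

\begin{proof}
Almost surely every product of consecutive factors has rank at least $r$. Suppose that $\cP_q$ has rank $r$ with positive probability. A product of $n$ factors contains $\lfloor n/q\rfloor$ independent blocks of length $q$, so its rank exceeds $r$ with exponentially small probability. Hence $M_{n+1}\cdots M_{2n}$ and $\cP_{2n}$ both have rank $r$ for all large $n$. Also, the subspaces $A_{0,n}W$ decrease and contain $\xi_0$, so for all large $n$ they equal one nonzero subspace $F\subseteq W$. Let $N\ge1$ be the first time from which both statements hold, and let $n\ge N$.

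The operator $A_{0,N}$ maps the unit ball of $W$ into that of $F$. So there is a unit vector $f\in F$ with $|\eta_0f|\ge e^{-S_N}$. As $F=A_{0,2n}W$, we can write $f=A_{0,n}y$ with $y\in A_{n,2n}W\subseteq W$.

On the whole exterior power, $A_{n,2n}$ and $A_{0,2n}$ have equal ranks, and hence equal kernels. Write $y=A_{n,2n}w$ with $w$ orthogonal to this kernel; $w$ need not lie in $W$. The nonzero singular values of $\wedge^k\cP_{2n}$ are at least $s_{2n}^k$, so
\[
1=\|A_{0,2n}w\|\ge s_{2n}^k\|w\|\ge s_{2n}^k\|y\|.
\]
Thus $e^{-S_n}\ge|\eta_0A_{0,n}y|/\|y\|\ge s_{2n}^ke^{-S_N}$.
\end{proof}

\begin{remark}
Condition \eqref{H} holds whenever $r=0$ or $\gamma_r>-\infty$. This gives the strong law for every distribution supported on finitely many matrices with algebraic entries, singular or not. Indeed a nonzero $r\times r$ minor of the product then has modulus at least $e^{-Cn}$, by Liouville's inequality. The strong law also holds for all $2\times2$ matrices satisfying \eqref{moment} and $\PP(\det M_1=0)>0$. In that case $r\le1$, so either \eqref{H} holds or $\gamma_1=-\infty$ and there is no gap.
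\end{remark}

\section{The double logarithm cannot be improved}\label{example}

\begin{theorem}\label{sharp}
Let $\phi:[0,\infty)\to[0,\infty)$ be nondecreasing, with $\phi(t)/t\to0$ as $t\to\infty$. There are i.i.d.\ invertible real $2\times2$ matrices such that
\[
\|M_1\|=1,\qquad\E\,\phi\bigl(\log^+\log^+\|M_1^{-1}\|\bigr)<\infty,\qquad\gamma_1>-\infty,
\]
and $\liminf_{n\to\infty}\frac1n\log|\lambda_{n,1}|=-\infty$ almost surely.
\end{theorem}

Eigenvalues are unchanged by cyclic permutation of the factors. So they detect a cancellation between the end of $\cP_n$ and its beginning, which the norm does not. We arrange for such cancellations to be much more frequent than cancellations inside the product. The construction is given first and the two estimates follow it.

\subsection*{The factors}
For lines $x,y$ in $\mathbb R^2$, let $\delta(x,y)$ be the sine of the angle between them. Inside a norm, a line stands for a unit vector on it. Let $e$ be the horizontal axis. For a rational line $z$ and an integer $D\ge1$, put
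\[
H(z,D)=\begin{pmatrix}1&0\\0&2^{-D}\end{pmatrix}O_z ,
\]
where $O_z$ is a rotation taking $z$ to the vertical axis. We call $z$ the \emph{axis} of $H=H(z,D)$. This matrix is a scalar multiple of an integer matrix. It satisfies $\|H\|=1$, $\|H^{-1}\|=2^D$, $\|Hz\|=2^{-D}$, and
\begin{equation}\label{letter}
-\log\|Hx\|\le\min\bigl(D,-\log\delta(x,z)\bigr),\qquad\delta(Hx,e)\le2^{-D}/\delta(x,z).
\end{equation}

An \emph{ordinary} factor with parameter $D$ is $H(z,D)$ with $z$ uniform among the lines through $(D,i)$, $1\le i\le D$. For any fixed lines $x,y$ and any $s>0$, it satisfies
\begin{equation}\label{ordinary}
\PP(\delta(x,z)\le s)\le\tfrac1D+4s,\qquad-\E\log\|Hx\|\le5,\qquad\PP(Hx=y)\le\tfrac1D .
\end{equation}
The first bound holds because the lines with indices $i,i'$ are at distance at least $|i-i'|/(2D)$. The second follows from \eqref{letter} and $\int_0^D(1/D+4e^{-t})\,dt\le5$. The third holds because different axes give different lines $O_zx$.

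We shall choose integers $L_j,D_j$ and finite sets $K_j$ of rational lines such that $L_1=1$ and, for all $j\ge1$,
\begin{equation}\label{params}
L_{j+1}\ge2L_j,\qquad D_{j+1}\ge D_j\ge64^{j+1},\qquad|K_j|\,j^2L_j/D_j\le2^{-j}.
\end{equation}
To generate a factor, first draw its \emph{level}, which is at least $j$ with probability $1/L_j$. Suppose the level is $j$. For each $z\in K_j$, the factor is the \emph{trap} $H(z,D_j)$ with probability $j^2L_j/D_j$. With the remaining probability it is ordinary with parameter $D_j$. We keep the level and the type as labels of the factor. Each trap of level $j$ has unconditional probability between $j^2/(2D_j)$ and $j^2/D_j$.

\subsection*{Choice of the parameters}
Take $D_1=64^2$ and $K_1=\emptyset$. Let $j\ge2$, and suppose that the parameters with smaller indices are chosen. Call a factor \emph{low} if its level is less than $j$. Choose an integer $N\ge2$ such that low factors take at most $N$ values, each a multiple of an integer matrix of norm at most $N$. Then choose $L=L_j\ge2L_{j-1}$ so large that $N^{16jL}\ge D_{j-1}$ and
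\begin{equation}\label{chooseL}
\phi(16jL\log N)\le2^{-j}L,\qquad4^j\Bigl(1-\frac1{4L_{j-1}}\Bigr)^{\lfloor L/4^j\rfloor}\le2^{-j}.
\end{equation}
Put $Q=N^{4jL}$ and $D=D_j=Q^4$.

Let $Z$ be the set of lines $ge$, where $g$ is a product of at most $2jL$ low factors, possibly empty. Each such $g$ is a multiple of an invertible integer matrix of norm at most $\sqrt Q$. It follows that
\begin{equation}\label{Z}
|Z|\le Q,\qquad\delta(z,z')\ge1/Q\ \text{ for distinct }z,z'\in Z,\qquad\delta(gx,gx')\le Q\,\delta(x,x').
\end{equation}
We will take $K=K_j\subseteq Z$. The conditions \eqref{params} then hold, because $Q\ge2^{4jL}\ge j^2L$.

The law of a factor conditioned to be low is now determined. Let $h_1,\dots,h_L$ be independent with this law, and for a line $x$ put
\[
X(x)=\{h_1\cdots h_mx:0\le m\le L\}.
\]
We claim that $\PP(|X(x)|<4^j)\le2\cdot2^{-j}$. Take $4^j$ consecutive blocks of indices, each of length $\lfloor L/4^j\rfloor$. Each $h_i$ is ordinary of level $j-1$ with probability at least $1/(4L_{j-1})$. By \eqref{chooseL}, every block contains such a factor, except with probability at most $2^{-j}$. Condition on labels with this property, and let $m<m'$ be the right ends of two blocks. The corresponding points of $X(x)$ coincide only if $h_{m+1}\cdots h_{m'}x=x$. Condition further on all of these factors except one ordinary factor of level $j-1$. By \eqref{ordinary}, the coincidence has probability at most $1/D_{j-1}\le64^{-j}$. There are at most $16^j$ pairs, so the claim follows.

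Let $T$ be the first positive index for which $M_T$ is not low. Put $g=M_1\cdots M_{T-1}$ and $y=ge$. The law of $(T,y)$ is also determined already, and $\PP(T>jL)\le2^{-j}$. Take the $h_i$ independent of $(T,y)$. If $T\le jL$, then $X(y)\subseteq Z$. We choose $K\subseteq Z$ so that
\begin{equation}\label{K}
\PP(T\le jL,\ y\in K)+\PP(T\le jL,\ X(y)\cap K=\emptyset)\le4\cdot2^{-j}.
\end{equation}
To see that this is possible, put each point of $Z$ into $K$ independently with probability $2^{-j}$. The left side then has mean at most $2^{-j}+2\cdot2^{-j}+(1-2^{-j})^{4^j}\le4\cdot2^{-j}$. So some deterministic $K$ satisfies \eqref{K}, and the construction is complete.

\begin{proof}[Proof of Theorem \ref{sharp}]
A factor $H$ of level $j\ge2$ has $\log^+\log^+\|H^{-1}\|\le\log D=16jL\log N$, and this level has probability at most $1/L$. So \eqref{chooseL} gives the moment bound.

\emph{The first exponent is finite.} The factors act continuously on the compact space of lines, so there is a stationary probability measure $\nu$. Let $x$ have law $\nu$ and be independent of the factors. Then $\E\log\|\cP_n\|\ge\E\log\|\cP_nx\|=n\,\E\log\|M_1x\|$. By Fact \ref{FK}, it suffices to show that $-\E\log\|M_1x\|<\infty$.

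Fix $j\ge2$. For bounded measurable $f$, the integrals $\int f(\cP_nx')\,d\nu(x')$ form a bounded martingale. By optional stopping, $gM_Tx$ has law $\nu$. By \eqref{ordinary}, \eqref{params} and \eqref{K}, the following all hold outside an event of probability at most $7\cdot2^{-j}$:
\[
T\le jL,\qquad y\notin K,\qquad M_T\text{ is ordinary, with axis at distance more than $1/D$ from }x.
\]
In that case \eqref{letter} and \eqref{Z} give $\delta(gM_Tx,y)\le QD2^{-D}\le1/(2Q)$, while $\delta(y,K)\ge1/Q$. Hence
\[
\PP\bigl(\delta(x,K)<1/(2Q)\bigr)\le7\cdot2^{-j}.
\]
At most one point of $K$ is at distance less than $1/(2Q)$ from $x$. By \eqref{letter}, the traps of level $j$ therefore contribute at most
\[
\frac{j^2}{D}\bigl(Q\log(2Q)+7\cdot2^{-j}D\bigr)\le(1+7j^2)2^{-j}
\]
to $-\E\log\|M_1x\|$. This is summable in $j$. The ordinary factors contribute at most $5$ in total, by \eqref{ordinary}. So $\gamma_1>-\infty$.

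\emph{The spectral radius is infinitely often small.} Fix $j\ge2$ again. Call a line $x$ \emph{good} if $\PP(X(x)\cap K\ne\emptyset)\ge1/2$. By \eqref{K} and Markov's inequality, with probability at least $1-9\cdot2^{-j}$ we have $T\le jL$ and $y$ is good. Condition on $T,M_1,\dots,M_T$ with these two properties.

For $i>jL$, let $F_i$ be the event that $M_i$ is a trap of level $j$, that $M_{i+1},\dots,M_{i+L}$ are low, and that the axis of $M_i$ equals $M_{i+1}\cdots M_{i+m}y$ for some $0\le m\le L$. Since $y$ is good, the conditional probability of $F_i$ is at least
\[
\frac{j^2}{2D}\Bigl(1-\frac1L\Bigr)^L\cdot\frac12\ge\frac{j^2}{16D}.
\]
For $L$ consecutive values of $i$ the events $F_i$ are disjoint, and they depend on a block of $2L$ factors. The interval $(jL,D/j]$ contains at least $D/(4jL)$ disjoint such blocks. So the probability that no $F_i$ with $i+L\le D/j$ occurs is at most
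\[
\exp\Bigl(-\frac{Lj^2}{16D}\cdot\frac{D}{4jL}\Bigr)=e^{-j/64}.
\]
By the Borel--Cantelli lemma, almost surely for all large $j$ we have $T\le jL$ and one of these $F_i$ occurs.

For such $i$ and the corresponding $m$, put $n=i+m$ and $h=M_{i+1}\cdots M_n$. Then $jL<n\le D/j$, and $\cP_n=gM_T\,G\,M_ih$ with $\|G\|\le1$. The matrix $M_T$ is within $2^{-D}$ of a matrix of norm one with image $e$. The matrix $hg$ has norm at most one and maps $e$ to the axis of $M_i$. Therefore
\[
\rho(\cP_n)=\rho(M_i\,h\,g\,M_T\,G)\le\|M_i\,h\,g\,M_T\|\le2\cdot2^{-D}.
\]
Thus $\frac1n\log|\lambda_{n,1}|\le-j(1-1/D)\log2\le-j/2$. Letting $j\to\infty$ finishes the proof.
\end{proof}

\section{Fluctuations and real eigenvalues}\label{fluct}

For isotropic matrices with finite and distinct exponents, \cite{R1} also shows that eigenvalues fluctuate like singular values, and that in the real case they are real with probability tending to one. Aoun \cite{Ao} proved the central limit theorem for the spectral radius of strongly irreducible products with a second moment, by comparing it with the norm. Theorem \ref{weak} gives this comparison for every simple exponent, with no further hypothesis.

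\begin{theorem}
Assume \eqref{moment} and $\gamma_{i-1}>\gamma_i>\gamma_{i+1}$, where $\gamma_0=\infty$ and $\gamma_{d+1}=-\infty$. Then $\log|\lambda_{n,i}|-\log\sigma_{n,i}$ converges in distribution to a finite random variable. Consequently, for any constants $a_n$ and $b_n\to\infty$, the sequences $(\log|\lambda_{n,i}|-a_n)/b_n$ and $(\log\sigma_{n,i}-a_n)/b_n$ have the same limit laws.

If the matrices are real, then $\lambda_{n,i}$ is real with probability tending to one. If \eqref{H} also holds, then almost surely $\lambda_{n,i}$ is real for all large $n$.
\end{theorem}

\begin{proof}
The index $i$ is a gap, and so is $i-1$ if $i>1$. With $R_{n,0}=1$ we have $|\lambda_{n,i}|/\sigma_{n,i}=R_{n,i}/R_{n,i-1}$, so the first part follows from Theorem \ref{weak}. A nonreal eigenvalue of a real matrix shares its modulus with its conjugate. By Theorem \ref{weak}, with probability tending to one no other eigenvalue has modulus $|\lambda_{n,i}|$. Under \eqref{H}, Theorem \ref{main} shows that this holds almost surely for all large $n$.
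\end{proof}

\end{document}
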